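\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\F}{\mathfrak F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ss}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\tC}{\widetilde C}

\begin{document}
\begin{center}
{\LARGE\bf Operator content of simply laced\\[2mm] affine Toda field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all solutions of the form factor equations of the affine Toda field
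theories of types $A$, $D$, $E$ at every real coupling. We show that the
equations at the simple poles of the $S$-matrix control all higher poles, that
the cluster solutions are parametrized by the Weyl group orbits in a maximal
torus, and that each of them has exactly as many descendants at each level as
an exponential of free bosons. These solutions span all others and satisfy the
reflection relations.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In a massive integrable field theory, a local operator is described by its
form factors, the matrix elements between the vacuum and the multiparticle
states. They satisfy linear equations which depend only on the $S$-matrix
\cite{KW,Sm}. One expects that the solutions of these equations are precisely
the local operators, and so can be counted in the ultraviolet limit; see
\cite{Ko,SZ}. For the affine Toda theory of a simple Lie algebra $\g$ of rank
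$r$ the prediction is explicit. There should be an $r$-parameter family of
exponential fields, related to each other by the Weyl group \cite{A5}. Each of
them should have descendants counted by
\begin{equation}\label{count}
\sum_{l,\bar l\ge0}d(l,\bar l)\,z^l\bar z^{\bar l}
=\prod_{m\ge1}(1-z^m)^{-r}(1-\bar z^m)^{-r},
\end{equation}
and there should be nothing else. We prove this for every simply laced $\g$.

For $\g=\mathfrak{sl}_2$, the sinh-Gordon model, the scalar solutions were
classified by Koubek and Mussardo \cite{KM}, and the descendants were studied
by Feigin and Lashkevich \cite{FL}. In type $A$, Lukyanov \cite{Luk} found the
form factors of the exponential fields; see also \cite{BK}. Alekseev and
Lashkevich \cite{AL} constructed $d(l,\bar l)$ independent descendants in
type $A$ for generic parameters and proved reflection relations for them. This
gives a lower bound for the number of solutions. For general simply laced
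$\g$, the equations were reduced to polynomial recursions by Oota \cite{O} and
Pillin \cite{P}. We know of no classification of their solutions for $r>1$.
Our way of counting, by the growth of form factors, is the one used by Delfino
and Niccoli \cite{DN} for the Lee--Yang model.

The main difficulty comes from the multiple poles of the $S$-matrix, whose
order reaches $12$ in type $E_8$. The usual axioms prescribe residues at simple
poles only. The behaviour of form factors at the other poles has been inferred
from on-shell diagrams \cite{DM,O}. We attach the particles to indecomposable
representations of a Dynkin quiver, and obtain every form factor near such a
pole as an iterated residue of a form factor attached to simple roots. For
currents of quantum affine algebras, this passage from simple to arbitrary
roots by residues is due to Ding and Khoroshkin \cite{DK}. Here it shows that
all form factors near the pole are restrictions of one equivariant cohomology
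class on a space of quiver representations. It follows that the lowest nonzero
form factor of a solution has no bound state or kinematic poles.

Conversely, we have to extend every such lowest term to a solution without
increasing its growth. For this we use the integrals over quiver varieties
which define the $qq$-characters of Nekrasov \cite{Ne}. These are related in
\cite{KP} to the deformed $W$-algebras of \cite{FR}.

The classification is Proposition \ref{main}. The count of exponential fields
and descendants is given in Propositions \ref{exp} and \ref{desc}, with no
genericity assumption on the coupling or on the exponential field. The
reflection relations are Proposition \ref{refl}. All statements concern
solutions of the form factor equations. Exponential fields and descendants are
defined by their asymptotics, and we do not discuss the convergence of
correlation functions. In the Appendices we check the normalization of the
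equations and compute an example.

\section{The form factor equations}

Let $\g$ be simply laced, with set of nodes $I$, simple roots $\alpha_a$,
fundamental weights $\omega_a$, Weyl group $\WW$ and Coxeter number $h$. Let
$a\mapsto\bar a$ be the involution of $I$ induced by $-w_0$, and let $\iota$ be
its permutation matrix. The matrix $C(q)$ is the Cartan matrix with the
diagonal entries replaced by $q+q^{-1}$. For $1\le\ell\le h-1$ let
$c_{ab}(\ell)$ be the coefficient of $q^\ell$ in the Taylor series of
$C(q)^{-1}_{ab}$, and put $c_{ab}(\ell)=0$ for other $\ell$. The symmetric
matrix $\tC(q)=\sum_\ell c(\ell)q^\ell$ satisfies
\begin{equation}\label{CC}
C(q)\tC(q)=1+q^h\iota,\qquad q^h\tC(q^{-1})=\iota\,\tC(q).
\end{equation}

We need the following description of these numbers \cite{H,HL,F}. Orient the
Dynkin diagram, and call the representations of this quiver {\it modules}. The
indecomposable objects of their bounded derived category can be labelled
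$X(a,p)$, where $p\in\ZZ$ has a fixed parity for each $a$, opposite for
adjacent nodes. The projective module of the node $a$ is one of the $X(a,p)$.
One has $X(a,p)[1]=X(\bar a,p+h)$, and the Auslander--Reiten translation is
$\tau X(a,p)=X(a,p-2)$. Write $\hom$ and $\ext$ for the dimensions of $\Hom$
and $\Ext^1$. For $X_1=X(a,p+\ell)$ and $X_2=X(b,p)$,
\begin{equation}\label{homext}
k:=\ext(X_1,X_2)=c_{ab}(\ell-1),\qquad k':=\hom(X_2,X_1)=c_{ab}(\ell+1).
\end{equation}
Moreover, $\Hom(X_2,X_1)$ is the space of paths of length $\ell$ between $b$
and $a$ in the preprojective algebra $\Pi$, compatibly with composition. The
algebra $\Pi$ is finite-dimensional.

Let $0<\ell<h$. The classes of $X_1$ and $X_2$ are non-proportional roots with
scalar product $k'-k$, so $|k-k'|\le1$. If $k>0$, {\it we may assume that both
objects are modules}. Indeed, choose the orientation so that $X_2$ is a simple
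projective module. By Serre duality $\Hom(X_2,\tau X_1)\ne0$, so $\tau X_1$ is
a module. Then either $X_1$ is a module, or $X_1=P[1]$ with $P$ projective and
$\Hom(P,X_2)\neq0$. The second case gives $P=X_2$ and $\ell=h$.

A {\it character} is an integer linear combination of monomials, and $X^*$
denotes the character with all monomials inverted. For $I$-tuples of
characters we put $X\cdot X'=\sum_aX_aX'_a$. Let $e_a$ be the standard basis
of $\ZZ^I$. Put $[X(a,p)]=q^pe_a$ and extend this additively to direct sums.

\begin{proposition}\label{mesh}
Let $M$, $M'$ be modules with the same dimension vector. Then
\begin{equation}\label{V}
[M]-[M']=C(q)V_{M,M'},\qquad
V_{M,M'}=q^{-1}\sum_N\bigl(\hom(N,M)-\hom(N,M')\bigr)[N],
\end{equation}
where $N$ runs over the indecomposable modules. The coefficients of
$q^{-1}[N]$ and of $q[N]$ in $V_{M,M'}$ are $\ext(N,M)-\ext(N,M')$ and
$\ext(M,N)-\ext(M',N)$.
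\end{proposition}

\begin{proof}
Put $D(M)=\sum_z\hom(z,M)[z]$, the sum over all indecomposable objects. By
(\ref{CC}) and (\ref{homext}), $C(q)D(M)=q(1+q^{-h}\iota)[M]$. Only the objects
$z=N$ and $z=N[-1]$ contribute to $D(M)$, and $\hom(N,M)-\ext(N,M)$ depends
only on dimension vectors. Hence $D(M)-D(M')=q(1+q^{-h}\iota)V_{M,M'}$. This
gives (\ref{V}) and the first coefficient. The second follows from
$q[N]=q^{-1}[\tau^{-1}N]$ and $\hom(\tau^{-1}N,M)=\ext(M,N)$; both sides of
the last equality vanish if $\tau^{-1}N$ is not a module.
\end{proof}

Let $0<B<2$ be the coupling constant. In identities between characters $q$ is
an indeterminate. In functions, unless stated otherwise, the parameters take
the {\it physical values}
\[
q=e^{i\pi/h},\qquad t^{1/2}=e^{i\pi B/2h}.
\]
Put
\[
f(z)=t^{-1/2}\,\frac{z-t}{z-1},\qquad
\sigma(z)=f(qz)f(q/z)=\frac{(z-t/q)(z-q/t)}{(z-q)(z-1/q)} .
\]
Then $\sigma(z)=\sigma(1/z)$ and $\sigma(0)=1$. At the physical values $f$ has
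no zero at an even power of $q$, and $\sigma$ has none at an odd power. For a
character $X=\sum n_jz_j$ we write $f[X]=\prod f(z_j)^{n_j}$, and similarly
$\sigma[X]$. The $S$-matrix of the theory \cite{BCDS,D} is
\[
S_{ab}(\theta)=\frac{\Sigma_{ab}(e^{-\theta})}{\Sigma_{ab}(e^{\theta})},
\qquad \Sigma_{ab}(x)=\sigma[x\,\tC_{ab}(q)].
\]
It has a pole of order $k+k'$ at $\theta=i\pi\ell/h$, $0<\ell<h$. By
(\ref{CC}), $\Sigma_{\bar ab}(-x)=\Sigma_{ab}(1/x)$.

The minimal form factors are
\[
R_{ab}(\theta)=\exp\Bigl(-4\int_0^\infty
\frac{\sinh\frac{By}{2h}\,\sinh\frac{(2-B)y}{2h}}{\sinh y}\;
C(e^{y/h})^{-1}_{ab}\,\cos\frac{y(\theta-i\pi)}{\pi}\,\frac{dy}{y}\Bigr).
\]
They have no zeros or poles for $0<{\rm Im}\,\theta<2\pi$, and
$R_{ab}(2\pi i-\theta)=R_{ab}(\theta)$. Put
$R_\theta[q^pe_a,q^{p'}e_b]=R_{ab}(\theta+i\pi(p-p')/h)$ and extend this
multiplicatively in both arguments. The integral
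$\int_0^\infty\frac{\cosh\alpha y-1}{y\sinh y}\,dy=-\log\cos\frac{\pi\alpha}2$
gives
\begin{equation}\label{RR}
R_\theta[C(q)V,X]=\sigma[e^\theta V\cdot X^*]^{-1},\qquad
R_\theta[X,C(q)V]=\sigma[e^\theta X\cdot V^*]^{-1}.
\end{equation}
This continues $R_{ab}$ meromorphically, and $R_{ab}\to1$ as
${\rm Re}\,\theta\to\pm\infty$. For $V=\tC(q)e_a$ we get
$R_{\bar ab}(\theta+i\pi)R_{ab}(\theta)=\Sigma_{ab}(e^\theta)^{-1}$. Applying
this twice gives $R_{ab}(\theta)=S_{ab}(\theta)R_{ab}(-\theta)$.

Two kinds of triples $(a,b,\ell)$ enter the residue equations. We shift the
labels so that $p=0$ in (\ref{homext}).

\smallskip
{\it Fusions:} $0<\ell<h$, $k=1$, $k'=0$. These are the simple poles of
$S_{ab}$ in the direct channel. There are no morphisms between the modules
$X_1$ and $X_2$, so the middle term of the non-split extension
$0\to X_2\to Z\to X_1\to0$ is indecomposable. Thus $Z=X(c,m)$ with $0<m<\ell$.
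The particle $c$ is the bound state given by Dorey's rule \cite{D}. We put
$V^0=V_{X_1\oplus X_2,Z}$.

\smallskip
{\it Kinematic triples:} $\ell=h$, $a=\bar b$, so that $X_1=X_2[1]$. We put
$Z=0$ and $V^0=\tC(q)e_b$.

\smallskip
In both cases let $W^0=q^\ell e_a+e_b$ and $Y^0=[Z]$. Then
$W^0-Y^0=C(q)V^0$, and the long exact sequence of the triangle
$X_2\to Z\to X_1\to X_2[1]$ gives
\begin{equation}\label{V0}
V^0=q^{-1}\sum_z{\rm rank}\bigl(\Hom(z,X_1)\to\Hom(z,X_2[1])\bigr)\,[z].
\end{equation}
In particular, the exponents of $q$ in $V^0$ lie between $1$ and $\ell-1$.
Define
\begin{equation}\label{gamma}
T^0=q\,(W^{0*}\cdot V^0+V^{0*}\cdot Y^0),\qquad
\gamma=(t^{1/2}-t^{-1/2})\,f[T^0-1].
\end{equation}
The exponents in $T^0$ are even and lie between $2-\ell$ and $\ell$. The
constant term of $T^0$ is $1$. For a fusion this follows from Proposition
\ref{mesh}, which gives the value $\ext(M,M)-\ext(Z,Z)$ with
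$M=X_1\oplus X_2$. In the kinematic case it follows from
$T^0=q\tC_{bb}(q)+q\tC_{bb}(q^{-1})$. So $\gamma$ is finite and nonzero. In the
kinematic case we denote it by $\gamma_b$; note that
$\gamma_b=\gamma_{\bar b}$. Choose constants $\nu_b=\nu_{\bar b}$ and define
$\Gamma_{ab}^c$ by
\begin{equation}\label{Gamma}
\nu_b^2=\frac{i}{\gamma_bR_{\bar bb}(i\pi)},\qquad
\Gamma_{ab}^c=-i\gamma\,\frac{\nu_a\nu_b}{\nu_c}\,R_{ab}(i\pi\ell/h).
\end{equation}
We check in Appendix A that the residue of $S_{ab}$ at $i\pi\ell/h$ is
$i(\Gamma_{ab}^c)^2$. Thus the $\Gamma_{ab}^c$ are the usual three-particle
couplings, and (\ref{Gamma}) fixes their signs.

A {\it solution} of the form factor equations is a collection of functions
\begin{equation}\label{ansatz}
F_{a_1\dots a_n}(\theta_1,\dots,\theta_n)=J_{a_1\dots a_n}(x_1,\dots,x_n)
\prod_j\nu_{a_j}\prod_{i<j}R_{a_ia_j}(\theta_i-\theta_j),\qquad
x_j=e^{\theta_j},
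\end{equation}
for all $n\ge0$ and $a_j\in I$, with the following properties.

\smallskip
{\it (i)} The functions $J$ are rational and symmetric in the pairs
$(a_j,x_j)$. For rational $J$, this symmetry is equivalent to Watson's
equations for $F$.

\smallskip
{\it (ii)} The poles of $J$ in $(\CC^*)^n$ lie on the divisors
$x_i=q^\ell x_j$, $0<\ell\le h$. For $\ell=h$ the pole is at most simple and
occurs only if $a_i=\bar a_j$. For $\ell<h$, let $k,k'$ be the numbers
(\ref{homext}) of $(a_i,a_j,\ell)$. If $k+k'\le1$, the order of the pole is at
most $k$.

\smallskip
{\it (iii)} For every $b$,
\[
\Res_{u=0}F_{\bar bba_3\dots a_n}(\theta+i\pi+u,\theta,\theta_3,\dots)
=i\Bigl(1-\prod_{j\ge3}S_{ba_j}(\theta-\theta_j)\Bigr)
F_{a_3\dots a_n}(\theta_3,\dots).
\]

{\it (iv)} For every fusion,
\[
\Res_{u=0}F_{aba_3\dots a_n}(\theta+\tfrac{i\pi\ell}h+u,\theta,\theta_3,\dots)
=i\Gamma_{ab}^c\,F_{ca_3\dots a_n}(\theta+\tfrac{i\pi m}h,\theta_3,\dots).
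\]

Nothing is required at the multiple poles of the $S$-matrix, not even a bound
on the order. From now on we denote a solution by $J$. Put
$W_s=\sum_{j\ge3}x_je_{a_j}$. By (\ref{RR}) and (\ref{Gamma}), the conditions
{\it (iii)} and {\it (iv)} are equivalent to
\begin{align}
\Res_{u=0}J_{\bar bb\dots}(-e^ux,x,x_3,\dots)
&=\gamma_b\Bigl(\prod_{j\ge3}\Sigma_{ba_j}(x/x_j)
-\prod_{j\ge3}\Sigma_{ba_j}(x_j/x)\Bigr)J_{a_3\dots}(x_3,\dots),\label{kin}\\
\Res_{u=0}J_{ab\dots}(q^\ell e^ux,x,x_3,\dots)
&=\gamma\,\sigma[xV^0\cdot W_s^*]\,J_{ca_3\dots}(q^mx,x_3,\dots).\label{bound}
\end{align}

Let $\OO$ be the space of all solutions. Let $\OO_{l,\bar l}$ consist of the
solutions whose components are homogeneous of degree $l-\bar l$ and are
$O(\rho^l)$ when any subset of the variables is multiplied by $\rho\to\infty$.
Since $R_{ab}\to1$, this is the same growth condition for $F$. We have
$\OO_{l-1,\bar l-1}\subset\OO_{l,\bar l}$, and $\OO_{l,\bar l}=0$ unless
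$l,\bar l\ge0$.

The {\it weight} of a sequence $a_1,\dots,a_n$ is
$\lambda=\sum_j\omega_{a_j}$. It determines the sequence up to order, and we
write $J_\lambda$ for the corresponding component. Weights are compared in the
dominance order, in which a dominant weight has finitely many dominant
predecessors.

\section{Higher poles}

Fix a solution $J$ and an orientation. Fix also $x\in\CC^*$ and some spectator
particles with generic variables $x_j$, and let $W_s=\sum x_je_{a_j}$ be the sum
over the spectators. For a module $M=\bigoplus_iX_i$ with $X_i=X(b_i,p_i)$, let
$J_M(u)$ be the component of $J$ which contains the spectators and the
particles $b_i$ at the points $xq^{p_i}e^{u_i}$. Consider the meromorphic germ
at $u=0$
\[
P_M(u)=J_M(u)\prod_{i\ne j}(u_i-u_j)^{\ext(X_i,X_j)} .
\]

\begin{proposition}\label{poles}
{\rm (a)} All germs $P_M$ are holomorphic. In particular, the order of the pole
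of $J$ at $x_i=q^\ell x_j$ is at most $c_{a_ia_j}(\ell-1)$.

{\rm (b)} If $M$ and $M'$ have the same dimension vector, then
\begin{equation}\label{lead}
P_M(0)={\rm const}\cdot\sigma[xV_{M,M'}\cdot W_s^*]\,P_{M'}(0),
\end{equation}
with a nonzero constant which does not depend on $J$ or on the spectators.

{\rm (c)} If $J_\mu=0$ for all $\mu<\lambda$, then $J_\lambda$ is a Laurent
polynomial.
\end{proposition}

\begin{proof}
Let $M_0$ be the semisimple module with the dimension vector of $M$. Take two
of its summands $X_i$, $X_j$, and choose $n$ with $|p_i-p_j-2hn|\le h$. The
numbers $k,k'$ which govern the pole at $u_i=u_j$ are those of the pair $X_i$,
$X_j[2n]$, in the appropriate order. They vanish for $n\ne0$, since modules
have only $\Hom$ and $\Ext^1$. For $n=0$ and $p_i\ne p_j$ we have $k'=0$ and
$k\le1$, since the modules are simple. A kinematic pole cannot occur, since an
odd shift of a module is not a module. By {\it (ii)}, the germ $P_{M_0}$ is
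holomorphic. It is symmetric in the variables of isomorphic summands.

Now let $M=X_1\oplus X_2\oplus M''$, where $X_1,X_2$ form a fusion with middle
term $Z$. Let $M'=Z\oplus M''$ and $V=V_{X_1\oplus X_2,Z}$, and suppose that
$P_M$ is holomorphic. By (\ref{bound}),
\begin{equation}\label{step}
P_M\big|_{u_1=u_2}=\pm\gamma\,\sigma[xe^{u_2}V\cdot W_s^*]\;P_{M'}
\prod_{j\ge3}(u_2-u_j)^{n_j}\,\sigma\bigl[e^{u_2-u_j}V\cdot[X_j]^*\bigr],
\end{equation}
where $X_j$ runs over the summands of $M''$ and
\[
n_j=\ext(X_j,X_1\oplus X_2)-\ext(X_j,Z)+\ext(X_1\oplus X_2,X_j)-\ext(Z,X_j).
\]
The character $V\cdot[X_j]^*$ is a sum of odd powers of $q$, so no zero of
$\sigma$ contributes at $u_2=u_j$. A term $q^{-1}[N]$ of $V$ contributes a
simple pole exactly when $N$ is an even shift of $X_j$ or of $\tau^{-1}X_j$.
As $N$ is a module, the shift is zero. By Proposition \ref{mesh} the number of
such terms is $n_j$. So the factor multiplying $P_{M'}$ in (\ref{step}) is
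holomorphic and invertible, and $P_{M'}$ is holomorphic.

We use a theorem of Schofield (see \cite{Rin}). It says that a non-simple
indecomposable module $Z$ without self-extensions is a non-simple object of the
category generated under extensions by two such indecomposables $X_1,X_2$,
possibly simple, with
$\Hom(X_1,X_2)=\Hom(X_2,X_1)=\Ext^1(X_2,X_1)=0$. For a Dynkin quiver this
forces $\ext(X_1,X_2)=1$, and $Z$ is the middle term of a fusion. Hence every
module $M$ is reached from $M_0$ by steps (\ref{step}). We conclude that $P_M$
is holomorphic and that
\begin{equation}\label{restr}
P_{M_0}\big|_M=\eta_M\,P_M ,
\end{equation}
where $\eta_M$ is invertible, and the restriction gives the value $u_i$ to the
variables of all composition factors of $X_i$. The characters $V$ of the steps
add up to $V_{M_0,M}$, so $\eta_M(0)$ is a nonzero constant times
$\sigma[xV_{M_0,M}\cdot W_s^*]$. This proves (b).

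Consider a divisor $x_1=q^\ell x_2$ with $\ell<h$. If $k=0$, then $k'\le1$ and
there is no pole by {\it (ii)}. If $k>0$, we choose the orientation so that
$X_1$, $X_2$ are modules and take $M=X_1\oplus X_2$. Then
$P_M=(u_1-u_2)^kJ_M$, which completes (a).

In (c), the kinematic poles are absent by (\ref{kin}). It remains to show that
$(u_1-u_2)^k$ divides $P_M$ for $M=X_1\oplus X_2$ as above. Let $G$ be the
product of general linear groups which acts on the space of representations
with the dimension vector of $M$. It has finitely many orbits $O_{M'}$. Let
$\mathcal U$ be the union of the orbits $O_{M'}\ne O_M$ whose closure contains
$O_M$. This set is open. For such $M'$ the character $V_{M,M'}$ is nonzero, and
its coefficients are nonnegative by semicontinuity of $\hom$. Putting $q=1$ in
(\ref{V}), we see that the weight of $J_{M'}$ is less than $\lambda$. So
$P_{M'}=0$.

Let $P$ be a homogeneous component of the Taylor series of $P_{M_0}$. By
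symmetry it is an element of $H^*_G({\rm pt},\CC)$. The ring $H^*_G(O_{M'})$
embeds in the polynomial functions on the Lie algebra of a maximal torus of
${\rm Aut}\,M'$, and the image of $P$ there is $P|_{M'}$. By (\ref{restr}),
$P$ vanishes on every orbit in $\mathcal U$.

The normal space to $O_{M'}$ is $\Ext^1(M',M')$. Its Euler class is a product
of differences $u_i-u_j$ with $i\ne j$, so it is not a zero divisor. The
Thom--Gysin sequences then show that
$H^*_G(\mathcal U)\to\bigoplus H^*_G(O_{M'})$ is injective. This is the argument
of Atiyah and Bott \cite{AB}; for Dynkin quivers see also \cite{Rim}. Thus
$P=0$ in $H^*_G(\mathcal U)$.

Finally, choose a linear space of cocycles which represents
$\Ext^1(X_1,X_2)=\CC^k$. This gives a map $\CC^k\setminus0\to\mathcal U$,
equivariant for the torus $(\CC^*)^2\subset{\rm Aut}\,M$. So $P|_M$ vanishes in
\[
H^*_{(\CC^*)^2}(\CC^k\setminus0)=\CC[u_1,u_2]/(u_1-u_2)^k .
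\]
This holds for all components $P$, and (\ref{restr}) gives (c).
\end{proof}

Part (a) gives the rule for the orders of poles which is assumed in
\cite{DM,O}. Take $M=X_1\oplus X_2$ in (\ref{lead}), and let $M'$ be the module
with open orbit. Then $P_{M'}=J_{M'}$, so the leading coefficient at a multiple
pole is again a form factor. If $k=k'+1$, then $M'$ is indecomposable. We obtain
a bound state equation at each direct channel pole of odd order, of the kind
considered in \cite{P}.

\section{Extension of lowest terms}

We recall the quiver varieties of Nakajima \cite{N1}. Fix a sequence
$a_1,\dots,a_n$ of weight $\lambda$, and let $\TT$ be the torus with
coordinates $q,x_1,\dots,x_n$. Let $W$ be the $I$-graded representation of
$\TT$ with character $\sum_jx_je_{a_j}$, and let $V$ be an $I$-graded space of
dimension $v$. Consider linear maps
\[
\mathsf B_{ba}:V_a\to V_b\quad(a,b\ \mbox{adjacent}),\qquad
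\mathsf i_a:W_a\to V_a,\qquad \mathsf j_a:V_a\to W_a ,
\]
all scaled by $q$, which satisfy
$\sum_b\pm\mathsf B_{ab}\mathsf B_{ba}+\mathsf i_a\mathsf j_a=0$. The signs are
those of the relations of $\Pi$. Such data are {\it stable} if $\ker\mathsf j$
contains no nonzero $\mathsf B$-invariant graded subspace. The stable data
modulo $\prod GL(V_a)$ form a smooth variety $\M(v)$, projective over the
affine quotient. It is empty for all but finitely many $v$. We put
$\M=\bigsqcup_v\M(v)$. In the equivariant $K$-theory of $\M$, with $V$ the
tautological bundles, the tangent bundle is
\begin{equation}\label{tangent}
T\M=q\,\bigl(W^*\cdot V+V^*\cdot W-V^*\cdot C(q)V\bigr).
\end{equation}
We put $Y=W-C(q)V$.

Let $\Phi$ be the ring of polynomials in variables $p_{a,m}$, where $a\in I$
and $m\in\ZZ\setminus0$. The {\it level} of a monomial is $(l,\bar l)$, where
$l$ is the sum of its positive indices $m$ and $-\bar l$ is the sum of the
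negative ones. Let $\Phi_{l,\bar l}$ be the span of the monomials of level
$(l,\bar l)$. Its dimension is $d(l,\bar l)$. Put
$\Phi^{\le}_{l,\bar l}=\bigoplus_{j\ge0}\Phi_{l-j,\bar l-j}$. For
$\varphi\in\Phi$ define $\varphi(Y)$ by $p_{a,m}\mapsto\psi^m(Y_a)$, where
$\psi^m$ is the Adams operation.

For a smooth variety $X$ let
$\Theta_X=t^{-\dim X/2}\sum_j(-t)^j\Omega^j_X$. For any integral weight $\mu$
we define, as an equivariant Euler characteristic,
\begin{equation}\label{def}
J^{\mu,\varphi}_\lambda=\chi\bigl(\M(v),\,\Theta_{\M(v)}\,\varphi(Y)\bigr),
\qquad \mu=\lambda-\sum_av_a\alpha_a .
\end{equation}
This is zero unless $\lambda\ge\mu$, and equals $\varphi(W)$ for $\lambda=\mu$.
The integrals (\ref{def}) are the coefficients of the $qq$-characters
\cite{Ne,KP}. We will use the localization formula for a subtorus $\Ss$:
\begin{equation}\label{loc}
\chi(\M,\Theta_\M\,\beta)
=\chi\bigl(\M^{\Ss},\,\Theta_{\M^{\Ss}}\,f[T\M-T\M^{\Ss}]\,\beta\bigr).
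\end{equation}

\begin{proposition}\label{generic}
Let $q$ and $t$ be indeterminates, and let $J=J^{\mu,\varphi}$.

{\rm (a)} $J_\lambda$ is symmetric. It becomes a Laurent polynomial after
multiplication by
\begin{equation}\label{den}
\prod_{i,j=1}^n\ \prod_{\ell=2}^h
\bigl(1-q^{-\ell}x_i/x_j\bigr)^{c_{a_ia_j}(\ell-1)} .
\end{equation}

{\rm (b)} Equation (\ref{bound}) holds for every fusion. It also holds for every
kinematic triple, with the particle $c$ omitted.
\end{proposition}

\begin{proof}
Choose paths $\mathsf p$ which form a basis of $\Pi$. The matrix elements of
the maps $\mathsf j\,\mathsf p(\mathsf B)\,\mathsf i$ define an equivariant map
$\pi$ from $\M$ to a vector space $\mathbb A$. The weights of $\mathbb A$ are
$q^\ell x_j/x_i$, with multiplicities $c_{a_ia_j}(\ell-1)$. By induction on the
length, using the relations, the same matrix elements for arbitrary paths are
polynomials in the coordinates of $\pi$.

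We first describe the fibres of $\pi$ as Grassmannians of submodules, in the
manner of \cite{Lus,KS}. At a point of $\M$, let $U\subset V$ be the subspace
generated by the image of $\mathsf i$. By stability, a combination of vectors
$\mathsf p(\mathsf B)\mathsf iw$ is zero exactly when all the maps
$\mathsf j\,\mathsf p'(\mathsf B)$ kill it. So the data on $(U,W)$ are
determined by the value of $\pi$, up to a unique isomorphism. The quotient
$N=V/U$ is a $\Pi$-module.

For any $\Pi$-module $N$, the extensions of $N$ by the data $(U,W)$ are
classified by the middle cohomology of the complex
\[
\bigoplus_a\Hom(N_a,U_a)\to
\bigoplus_a\Hom\Bigl(N_a,\,W_a\oplus\bigoplus_{b\sim a}U_b\Bigr)\to
\bigoplus_a\Hom(N_a,U_a).
\]
The first map is a change of splitting, and the second is the defining
relation. For simple $N$, the first map is injective by stability, and the
second is surjective because $U$ is generated by the image of $\mathsf i$. The
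terms are exact in $N$, so the same is true for all $N$, and the middle
cohomology is an exact functor. It is therefore $\Hom_\Pi(N,K)$ for an
injective $\Pi$-module $K$. An extension is stable if and only if it splits over
no nonzero submodule of $N$, that is, if and only if $N\to K$ is injective.

Restricting the universal extension of $K$ to submodules, we obtain a bijective
morphism from the projective variety $\Gr(K)$ of submodules of $K$ to the
fibre. Under this morphism $V=U+N$ in $K$-theory. If a subtorus $\Ss$ fixes the
point of $\mathbb A$, the construction is $\Ss$-equivariant. Taking $N$ simple,
we find that the socle of $K$ has the character
\begin{equation}\label{socle}
q\,(W-C(q)U).
\end{equation}
This character determines the injective module $K$ with its action of $\Ss$.

In particular $\pi^{-1}(0)$ is projective, so its image in the affine quotient
is the vertex of that cone. By the graded Nakayama lemma the image of $\M$ in
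the affine quotient is finite over $\mathbb A$. Hence $\pi$ is proper. Pushing
(\ref{def}) forward to $\mathbb A$ gives the denominator (\ref{den}). The
denominators of $R$-matrices are found in a similar way in \cite{F}. The
symmetry comes from the action of $\prod GL(W_a)$. This proves (a).

For (b), let $\Ss\subset\TT$ be the kernel of $\xi=q^\ell x_2/x_1$, and write
$x=x_2$. Since $c_{ab}(\ell-1)=1$, the fixed locus $L=\mathbb A^{\Ss}$ is a
line of weight $\xi$. Consider the image of the morphism of functors
$\Hom(-,X_1)\to\Hom(-,X_2[1])$. It is a graded $\Pi$-module $U$. As a quotient
of an indecomposable projective, it has a simple top, at $X_1$. By Serre
duality it is a submodule of an indecomposable injective, so it has a simple
socle, at $\tau^{-1}X_2$.

Let $\mathsf i$ send the first basis vector of $W$ to the homogeneous generator
of $U$, and let $\mathsf j$ send the socle to the second basis vector. Let all
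their other components be zero. Then $\mathsf i\mathsf j=0$, and we get stable
data generated by the image of $\mathsf i$. They are fixed by $\Ss$ and define
a nonzero point of $L$. By (\ref{V0}), the character of $U$ is $xV^0$.

Let $\F$ be the fibre of $\M^{\Ss}\to L$ over this point. Scaling $x_1$
identifies the part of $\M^{\Ss}$ over $L\setminus0$ with $\F\times\CC^*$, so
$\F$ is smooth. The character (\ref{socle}) equals $qW'$, where $W'=xY^0+W_s$.
This $W'$ belongs to the sequence on the right side of (\ref{bound}). Let $\M'$
be its quiver variety. The corresponding space $\mathbb A'$ has no nonzero
$\Ss$-fixed vectors. So $\M'^{\,\Ss}$ lies in the fibre over zero, where $U=0$
and the socle is again $qW'$.

Thus $\Gr(K)^{\Ss}$ maps bijectively onto both $\F$ and $\M'^{\,\Ss}$. These
are smooth, so by Zariski's main theorem both maps are isomorphisms of reduced
varieties. Under the identification $\F\cong\M'^{\,\Ss}$ we have $V=xV^0+V'$.
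Hence $Y=Y'$, the weight $\mu$ is preserved, and by (\ref{tangent})
\begin{equation}\label{TT}
T\M=T\M'+T^0+q\,(xV^0\cdot W_s^*+x^{-1}V^{0*}\cdot W_s).
\end{equation}

Now apply (\ref{loc}). The class under $\chi$ on its right side lies in the
equivariant $K$-group localized at the prime ideal $(1-\xi)$. Its direct image
on $L$ is a multiple of the structure sheaf, with coefficient
$(1-\xi^{-1})J_\lambda$. Restricting to our point of $L$, we see that the value
of this coefficient at $\xi=1$ is the Euler characteristic of the same class on
$\F$. On $\F$ we have $T\M^{\Ss}=T\F+1$. By (\ref{TT}), and by (\ref{loc}) for
$\M'$, this value is
\[
t^{-1/2}(1-t)\,f[T^0-1]\,\sigma[xV^0\cdot W_s^*]\;
J_{ca_3\dots}(q^mx,x_3,\dots).
\]
For $x_1=q^\ell e^ux$ we have $1-\xi^{-1}=-u+O(u^2)$, and (\ref{bound}) follows.
\end{proof}

To study the growth, divide the variables into two groups $x'$ and $x''$. The
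fixed locus of the subgroup which scales $x'$ is the product $\M'\times\M''$ of
the quiver varieties of the two groups \cite{N2}. On it $V=V'+V''$ and
$Y=Y'+Y''$. By (\ref{tangent}) the normal bundle is
$q(\mathcal N+\mathcal N^*)$, where
\[
\mathcal N=W'^*\cdot V''+V'^*\cdot W''-V'^*\cdot C(q)V''.
\]
Therefore
\begin{equation}\label{fact}
J^{\mu,\varphi}(\rho x',x'')=\sum_{v'+v''=v}\chi\bigl(\M'(v')\times\M''(v''),\,
\Theta\;\sigma[\mathcal N/\rho]\;\varphi(\rho Y'+Y'')\bigr),
\end{equation}
and $\sigma[\mathcal N/\rho]=1+O(\rho^{-1})$. The same formula holds for three
groups, with one factor $\sigma$ for each pair of groups.

\begin{proposition}\label{exist}
At the physical values of $q$ and $t$, the collection $J^{\mu,\varphi}$ is a
solution. If $\varphi\in\Phi^{\le}_{l,\bar l}$, it lies in $\OO_{l,\bar l}$.
\end{proposition}

\begin{proof}
The factors of (\ref{den}) with $i=j$ do not vanish at $q=e^{i\pi/h}$, so the
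specialization exists. The divisors $x_i=q^\ell x_j$ with $\ell<h$ stay distinct
from all the others. This gives {\it (i)}, the condition {\it (ii)} for
$\ell<h$, and (\ref{bound}).

The two divisors $x_1=q^hx_2$ and $x_2=q^hx_1$ occur only for $a_1=\bar b$,
$a_2=b$, and they merge. Put $x_1=q^he^ux_2$ and $x_2=q^he^{u'}x_1$. By
Proposition \ref{generic}, the difference
\[
J_{\bar bba_3\dots}-\gamma_b\Bigl(\frac1u\prod_{j\ge3}\Sigma_{ba_j}(x_2/x_j)
+\frac1{u'}\prod_{j\ge3}\Sigma_{\bar ba_j}(x_1/x_j)\Bigr)J_{a_3\dots}
\]
has no polar divisor through a generic point of the locus $q=e^{i\pi/h}$,
$x_1=-x_2$. So it is holomorphic there. At $q=e^{i\pi/h}$ we have $u'=-u$.
Hence the pole is simple, and its residue is (\ref{kin}).

For indeterminate $q$, the homogeneity and the growth bound follow from
(\ref{fact}). The leading coefficient of (\ref{den}) in $\rho$ does not vanish
at the physical values. So the expansion at $\rho=\infty$ commutes with the
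specialization, and the bound persists.
\end{proof}

\section{The space of solutions}

Let $\kappa$ be a finite multiset of pairs $(a_j,m_j)\in I\times\ZZ$. Its weight
is $\lambda(\kappa)=\sum\omega_{a_j}$. Its level is $(l,\bar l)$, where $l$ is
the sum of the positive $m_j$ and $-\bar l$ is the sum of the negative ones.
Number the pairs so that $m_1\ge\dots\ge m_n$, using a fixed order on $I$ to
break ties. For a solution $J$, expand $J_{a_1\dots a_n}$ in the region
$|x_1|\gg\dots\gg|x_n|$, and let $\langle J,\kappa\rangle$ be the coefficient of
$x_1^{m_1}\cdots x_n^{m_n}$. These numbers are free coordinates on the space of
solutions.

\begin{proposition}\label{main}
Let $\g$ be simply laced and $0<B<2$.

{\rm (a)} The map $J\mapsto\langle J,\cdot\rangle$ is an isomorphism from $\OO$
onto the space of those functions of $\kappa$ which have finite support in each
weight.

{\rm (b)} $J\in\OO_{l,\bar l}$ if and only if $\langle J,\cdot\rangle$ is
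supported on the multisets of levels $(l-j,\bar l-j)$, $j\ge0$.

{\rm (c)} There are solutions $J^\kappa$ of the form (\ref{def}) such that every
solution is a unique sum $\sum b_\kappa J^\kappa$ with finitely many terms of
each weight. This sum lies in $\OO_{l,\bar l}$ if and only if only the multisets
of part {\rm (b)} occur in it.
\end{proposition}

\begin{proof}
The variables with $m_j>0$ come first, and those with $m_j<0$ come last.
Suppose that $\langle J,\kappa\rangle\ne0$. Then the sum of the positive $m_j$ is
at most the order of growth of $J_{\lambda(\kappa)}$ when the first group is
scaled to infinity. In the same way, the sum of the negative $m_j$ is bounded by
the behaviour when the last group is scaled to zero. This proves that the
support is finite in each weight. It also proves the ``only if'' part of (b).

Suppose that $J_\mu=0$ for all $\mu<\lambda$. By Proposition \ref{poles}(c),
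$J_\lambda$ is a symmetric Laurent polynomial. So
\begin{equation}\label{lowest}
J_\lambda=\sum_{\lambda(\kappa)=\lambda}\langle J,\kappa\rangle\,m_\kappa ,
\end{equation}
where $m_\kappa$ is the sum of the distinct monomials obtained from
$\prod x_j^{m_j}$ by permuting variables of equal particles. Induction on
$\lambda$ shows that the map in (a) is injective.

Express $m_\kappa$ through power sums in the usual way. This gives a linear
combination of products of $p_{a,m}$, whose indices $m$ are the sums of the
$m_j$ over the blocks of a partition of $\kappa$; the factors with $m=0$ are
constants. Merging indices can only lower $l$ and $\bar l$, by equal amounts.
So, if $\kappa$ has level $(l,\bar l)$, then $m_\kappa=\varphi_\kappa(W)$ for
some $\varphi_\kappa\in\Phi^{\le}_{l,\bar l}$. Put
$J^\kappa=J^{\lambda(\kappa),\varphi_\kappa}$. By Proposition \ref{exist} this is
a solution in $\OO_{l,\bar l}$. Its component of weight $\lambda$ is zero unless
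$\lambda\ge\lambda(\kappa)$, and equals $m_\kappa$ for $\lambda=\lambda(\kappa)$.

Thus the matrix $\langle J^\kappa,\kappa'\rangle$ is unitriangular with respect
to the weights. Any prescribed coordinates are attained by a unique sum
$\sum b_\kappa J^\kappa$, found by induction on the weight. The sum is finite in
each component, so it is a solution. Suppose that the prescribed coordinates are
supported on the levels $(l-j,\bar l-j)$. By the ``only if'' part of (b), applied
to the $J^\kappa$, the induction uses only multisets of these levels. Hence the
sum lies in $\OO_{l,\bar l}$. This proves all three statements.
\end{proof}

\section{Exponential fields and descendants}

Let $H$ be the torus whose group of characters is the weight lattice. For
$\zeta\in H$ put
\[
E_\zeta^\varphi=\sum_\mu\zeta^\mu J^{\mu,\varphi},\qquad E_\zeta=E^1_\zeta .
\]
The sum is finite in each component. We call $J\in\OO_{0,0}$ a {\it cluster
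solution} if its component with no particles is $1$ and
$J(\rho x',x'')\to J(x')J(x'')$ as $\rho\to\infty$, for any two groups of
particles. This is the property by which exponential fields are recognized in
\cite{KM}.

\begin{proposition}\label{exp}
The cluster solutions are exactly the solutions $E_\zeta$, $\zeta\in H$. One has
$E_\zeta=E_{\zeta'}$ if and only if $\zeta'\in\WW\zeta$. The equality
$E_{w\zeta}=E_\zeta$, $w\in\WW$, holds for indeterminate $q$ and $t$ as well.
\end{proposition}

\begin{proof}
We start with the last statement, which rests on two known results.

First, the fibre product of $\M(v)$ and $\M(v')$ over the affine quiver variety
has dimension at most $\frac12(\dim\M(v)+\dim\M(v'))$. The algebraic cycles of
this dimension form an algebra under convolution. There is a homomorphism to it
from the modified enveloping algebra of $\g$, which sends the idempotent of
weight $\lambda-\sum v_a\alpha_a$ to the diagonal of $\M(v)$
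\cite[Sections 7 and 9]{N1}.

Second, an algebraic cycle on a product $X\times X'$ of smooth varieties, proper
over $X'$, acts on Hodge cohomology, and this action respects composition
\cite[Section 3]{CR}. A cycle of half the dimension maps $H^i(X,\Omega^j)$ to
$H^{i+\delta}(X',\Omega^{j+\delta})$, where $\delta=\frac12(\dim X'-\dim X)$.

Put $\delta_v=\frac12\dim\M(v)$. By these results, $\g$ acts on
\[
\bigoplus_vH^{i+\delta_v}\bigl(\M(v),\Omega^{j+\delta_v}\bigr)
\]
for all $i$ and $j$, and the summands are its weight spaces. The cycles are
$\TT$-invariant, so the action commutes with $\TT$. Each $\TT$-eigenspace is
finite-dimensional, because the cohomology is finitely generated over
$\CC[\mathbb A]$. So each eigenspace has a $\WW$-invariant $\g$-character. The
component of $E_\zeta$ is the sum of the characters of these spaces with the
coefficients $(-1)^{i+j}t^j$. Hence $E_{w\zeta}=E_\zeta$.

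By (\ref{fact}), each $E_\zeta$ is a cluster solution. Let $J$ be any cluster
solution, and let $J_a\in\CC$ be its one-particle components. The multisets of
level $(0,0)$ consist of pairs $(a_j,0)$, and the cluster property gives
$\langle J,\kappa\rangle=\prod_jJ_{a_j}$ for them. By Proposition \ref{main}, $J$
is determined by the $r$ numbers $J_a$. The one-particle component
$(E_\zeta)_a$ is a $\WW$-invariant Laurent polynomial, equal to
$\zeta^{\omega_a}$ plus terms of lower weight. Such polynomials freely generate
$\CC[H]^{\WW}$. So they define a bijection $H/\WW\to\CC^r$, which finishes the
proof.
\end{proof}

For $J\in\OO_{l,\bar l}$ and three groups of particles, possibly empty, put
\[
\widehat J(x';x;x'')=\lim_{\rho',\rho''\to\infty}
\rho'^{-l}\rho''^{-\bar l}\,J(\rho'x',\,x,\,x''/\rho'').
\]
The limit exists, because $J$ expands in a Laurent series in $1/\rho'$ and
$1/\rho''$, of degree at most $l$ in $\rho'$ and, by homogeneity, at most
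$\bar l$ in $\rho''$. It vanishes for $J\in\OO_{l-1,\bar l-1}$. We call the class
of $J$ in $\OO_{l,\bar l}/\OO_{l-1,\bar l-1}$ a {\it descendant of $E_\zeta$ of
level $(l,\bar l)$} if
\begin{equation}\label{descdef}
\widehat J(x';x;x'')=E_\zeta(x)\,\widehat J(x';\emptyset;x'')
\end{equation}
for any three groups. In words, once the fast particles have absorbed the
derivatives, the remaining ones see the field $E_\zeta$. This is the asymptotic
factorization used in \cite{DN,FL,AL}.

\begin{proposition}\label{desc}
{\rm (a)} For every $0<B<2$ and every $\zeta\in H$, the space of descendants of
$E_\zeta$ of level $(l,\bar l)$ has the dimension $d(l,\bar l)$ given by
(\ref{count}).

{\rm (b)} For $\zeta$ in a dense Zariski open set, $\varphi\mapsto
E^\varphi_\zeta$ is an isomorphism from $\Phi_{l,\bar l}$ onto this space.

{\rm (c)} For every solution $J$ and every $n$, there is a finite linear
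combination of the $E_\zeta^\varphi$ which has the same form factors as $J$ for
at most $n$ particles. If $J\in\OO_{l,\bar l}$, all $\varphi$ can be taken in
$\Phi^\le_{l,\bar l}$.
\end{proposition}

\begin{proof}
By Proposition \ref{main}, the multisets of level $(l,\bar l)$ give coordinates
on $\OO_{l,\bar l}/\OO_{l-1,\bar l-1}$. Write such a multiset as
$\kappa\cup\kappa^0$, where $\kappa^0$ consists of its pairs with $m=0$. There
are $d(l,\bar l)$ possibilities for $\kappa$. For a descendant, (\ref{descdef})
gives
\begin{equation}\label{coord}
\langle J,\kappa\cup\kappa^0\rangle
=\langle J,\kappa\rangle\,\langle E_\zeta,\kappa^0\rangle .
\end{equation}
So the dimension is at most $d(l,\bar l)$.

Let $\varphi=\varphi'\varphi''$ with $\varphi'\in\Phi_{l,0}$ and
$\varphi''\in\Phi_{0,\bar l}$. Formula (\ref{fact}) for three groups gives
\[
\widehat{E^\varphi_\zeta}(x';x;x'')
=E_\zeta^{\varphi'}(x')\,E_\zeta(x)\,E_\zeta^{\varphi''}(x''),
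\]
so $E^\varphi_\zeta$ is a descendant. To prove independence we let $\zeta$ tend
to infinity, as in \cite{FL,AL}. Let $\kappa,\kappa'$ be multisets of level
$(l,\bar l)$ with no pairs $(a,0)$, and let
$p_{\kappa'}=\prod_{(a,m)\in\kappa'}p_{a,m}$. The number
$\zeta^{-\lambda(\kappa)}\langle E_\zeta^{p_{\kappa'}},\kappa\rangle$ is a
polynomial in the $\zeta^{-\alpha_a}$. Its constant term comes from $v=0$ and is
the coefficient of $m_\kappa$ in $p_{\kappa'}(W)$. This coefficient is positive
for $\kappa=\kappa'$. For $\kappa\ne\kappa'$ it vanishes unless $\kappa$ has
fewer elements than $\kappa'$. So the determinant of these numbers is a nonzero
polynomial. This proves (b), and (a) for generic $\zeta$.

Now fix numbers $b_\kappa$ for the $d(l,\bar l)$ multisets $\kappa$. For any
$\zeta$, let $J(\zeta)\in\OO_{l,\bar l}$ be the solution with the coordinates
$\langle J(\zeta),\kappa\cup\kappa^0\rangle
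=b_\kappa\langle E_\zeta,\kappa^0\rangle$ and with zero coordinates at lower
levels. By (b) and (\ref{coord}), it satisfies (\ref{descdef}) for generic
$\zeta$. Each component of $J(\zeta)$ is a linear combination of finitely many
fixed rational functions, with coefficients in $\CC[H]$. So (\ref{descdef}) holds
for all $\zeta$. This proves (a).

In (c), only finitely many terms of the sum in Proposition \ref{main}(c)
contribute to the components with at most $n$ particles. On these components
$E_\zeta^\varphi$ is a Laurent polynomial in $\zeta$. Its coefficients
$J^{\mu,\varphi}$ are linear combinations of finitely many of its values.
\end{proof}

\section{Reflection relations}

Propositions \ref{exp} and \ref{desc} show that the descendants constructed from
$\zeta$ and from $w\zeta$ agree modulo lower levels. In fact they agree exactly.
For type $A$ this is proved in \cite{FL,AL}. We use the idea of those papers,
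which is to recover the descendants from the expansion of $E_\zeta$ at large
rapidities.

\begin{proposition}\label{refl}
For every $w\in\WW$ and $l,\bar l\ge0$ there is a unique linear automorphism
$\mathsf R_w(\zeta)$ of $\Phi^\le_{l,\bar l}$, rational in $\zeta$, such that
\[
E_\zeta^\varphi=E_{w\zeta}^{\mathsf R_w(\zeta)\varphi}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{desc}(b), the map $\varphi\mapsto E^\varphi_\zeta$ is
injective on $\Phi^\le_{l,\bar l}$ for generic $\zeta$. We have to show that its
image is the same for $\zeta$ and $w\zeta$.

First let $q$ and $t$ be generic. We have $\log\sigma(z)=\sum_{m>0}s_mz^m/m$,
where $s_m=q^m+q^{-m}-(t/q)^m-(q/t)^m\ne0$. Put
\[
\Xi(X,X')=\exp\sum_{m>0}\frac{s_m}m\;\psi^{-m}(X)\cdot C(q^m)^{-1}\psi^m(X').
\]
Since $\mathcal N=W'^*\cdot C(q)^{-1}W''-Y'^*\cdot C(q)^{-1}Y''$, we have
$\sigma[\mathcal N]=\Xi(W',W'')/\Xi(Y',Y'')$. Take three groups of variables
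$\rho'x'$, $x$, $x''/\rho''$, with characters $W'$, $W$, $W''$. Expand
\begin{equation}\label{ratio}
\frac{E_\zeta(\rho'x',\,x,\,x''/\rho'')}{\Xi(W',W)\,\Xi(W,W'')\,\Xi(W',W'')}
\end{equation}
in powers of $1/\rho'$ and $1/\rho''$. By (\ref{fact}), the coefficient of
$\rho'^{\,j-l}\rho''^{\,j-\bar l}$ is $E^\varphi_\zeta(x)$ for some
$\varphi\in\Phi^\le_{l-j,\bar l-j}$. Namely, $\varphi$ is obtained by integrating
the same coefficient of
\begin{equation}\label{kernel}
\bigl(\Xi(Y',Y)\,\Xi(Y,Y'')\,\Xi(Y',Y'')\bigr)^{-1}
\end{equation}
over the two outer quiver varieties, with $\psi^m(Y_a)$ replaced by $p_{a,m}$.
It depends on $\zeta$, $x'$ and $x''$, but not on the middle group.

Divide $\varphi$ by $\zeta^{\lambda'+\lambda''}$, where $\lambda'$, $\lambda''$
are the weights of the outer groups, and let all $\zeta^{-\alpha_a}$ tend to
zero. The limit is the coefficient of (\ref{kernel}) with $Y'=W'$ and $Y''=W''$.
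Any finite set of power sums of $x'$ and $x''$ is algebraically independent if
these groups are large enough, and the matrices $s_mC(q^m)^{-1}$ are invertible.
So the parts of level $(l-j,\bar l-j)$ of these limits span
$\Phi_{l-j,\bar l-j}$. Hence, for generic $\zeta$, the polynomials $\varphi$ for
all $j$, $x'$, $x''$ span $\Phi^\le_{l,\bar l}$. The series (\ref{ratio}) is
$\WW$-invariant by Proposition \ref{exp}. So the two images coincide.

Thus the collections $E^\varphi_\zeta$ and $E^\varphi_{w\zeta}$ together have
rank at most $\dim\Phi^\le_{l,\bar l}$ for generic $q$, $t$, $\zeta$. They are
regular at the physical values of $q$ and $t$, so the bound holds there too.
Since each of the two families has this rank for generic $\zeta$, their spans
are equal.
\end{proof}

\appendix
\section{The three-particle couplings}

We show that $\Res S_{ab}=i(\Gamma^c_{ab})^2$ at the point
$\theta_0=i\pi\ell/h$ of a fusion. Below $\varepsilon\to0$, and we use
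$f(e^{\mp\varepsilon})\sim\pm(t^{1/2}-t^{-1/2})/\varepsilon$. By (\ref{gamma}),
$\Sigma_{aa}(e^\varepsilon)\sim\gamma_a/\varepsilon$. The identity
$R_{\bar aa}(\varepsilon+i\pi)R_{aa}(\varepsilon)=\Sigma_{aa}(e^\varepsilon)^{-1}$
then gives
\begin{equation}\label{A1}
R_{aa}(\varepsilon)\sim-i\nu_a^2\,\varepsilon .
\end{equation}
Apply (\ref{RR}) to $Y^0=W^0-C(q)V^0$ in both arguments:
\begin{equation}\label{A2}
R_{cc}(\varepsilon)=R_{aa}(\varepsilon)R_{bb}(\varepsilon)
R_{ab}(\varepsilon+\theta_0)R_{ab}(\varepsilon-\theta_0)\,
\sigma[e^\varepsilon T^0/q].
\end{equation}
The character $T^0/q=W^{0*}\cdot V^0+V^{0*}\cdot W^0-V^{0*}\cdot C(q)V^0$ is
self-dual. So the last factor equals
$f[e^\varepsilon T^0]f[e^{-\varepsilon}T^0]\sim-\gamma^2/\varepsilon^2$. Also
\[
R_{ab}(\varepsilon-\theta_0)
=\frac{R_{ab}(\theta_0-\varepsilon)}{S_{ab}(\theta_0-\varepsilon)}
\sim-\frac{\varepsilon\,R_{ab}(\theta_0)}{\Res S_{ab}} .
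\]
Substituting this and (\ref{A1}) in (\ref{A2}), we get
$i\nu_c^2\Res S_{ab}=\gamma^2\nu_a^2\nu_b^2R_{ab}(\theta_0)^2$. By (\ref{Gamma})
this is the required equality.

\section{One-particle form factors for $D_4$}

We compute the numbers $(E_\zeta)_a$ in the first case outside type $A$. For the
three outer nodes the quiver varieties are points, and $(E_\zeta)_a$ is the
character of an eight-dimensional representation.

For the central node, the variety is a point when $\mu$ is a root. For $\mu=0$ it
is the minimal resolution of the Kleinian singularity $D_4$. The fixed locus of
$\TT$ consists of three points with tangent weights $q^4,q^{-2}$ and of the
central curve $\mathbb P^1$, with normal bundle $q^2\OO(-2)$. The curve
contributes as the zero section of $T^*\mathbb P^1$ does. So (\ref{loc}) gives
\[
(E_\zeta)_a=\sum_{\alpha\ \rm root}\zeta^\alpha+3\sigma(q^3)
+\lim_{z\to1}\bigl(\sigma(qz)+\sigma(q/z)\bigr).
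\]
We have $\sigma(z)=1+s_1/(z+z^{-1}-q-q^{-1})$. At $q=e^{i\pi/6}$ the last two
terms are $3-\sqrt3\,s_1$ and $2+\sqrt3\,s_1$. Hence
$(E_\zeta)_a=\sum_\alpha\zeta^\alpha+5$ for all $B$.

Let $\zeta^\mu=e^{2\pi i(\mu,\varrho)/6}$, where $\varrho=\sum_a\omega_a$. Then
the three eight-dimensional characters vanish, and
$\sum_\alpha\zeta^\alpha=-5$. So all one-particle form factors are zero. A cluster
solution is determined by these numbers, so this $E_\zeta$ is the unit operator,
as one expects of the exponential field with zero exponent.

\end{document}
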